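# Pants decompositions of 4-manifolds with prescribed fundamental group: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golla and Martelli proved that every finitely presented group is the fundamental group of a closed 4-manifold that decomposes into pairs of pants. We give a short proof, which also produces an orientable manifold. The key fact is that every orientable torus bundle over the circle bounds a simply connected manifold with a pants decomposition.

## 1. Known results and what is new

Mikhalkin [M] introduced higher-dimensional pairs of pants and proved that every smooth complex projective hypersurface decomposes into them. Golla and Martelli [GM] studied these decompositions for smooth 4-manifolds. Their main result [GM, Theorems 2 and 5.1] is the following, without the word "orientable".

**Theorem.** *Every finitely presented group is the fundamental group of a closed, connected, orientable smooth 4-manifold that admits a pants decomposition.*

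The proof in [GM] is the only earlier one I know. It has four stages:

1. encode pants decompositions by matrix labelings of a 2-complex, and determine which labelings are admissible;
2. realize the group by a complex whose faces all have an even number of sides;
3. solve the admissibility equations on such a complex by a case analysis;
4. modify the complex and propagate the triviality of the fibre groups from stratum to stratum, using the fundamental group of the complement of four lines.

The new result here is the following, which makes these four stages unnecessary. A *block* is a pants decomposition with boundary, as defined in Section 2.

**Cap Lemma.** *Every torus bundle over the circle with orientable total space is the boundary of a simply connected block.*

To prove the Theorem, we glue pairs of pants along the singular graph of a polyhedron with the given group, and cap every boundary component. A cap exists for every monodromy, so there are no equations to solve and no parity condition. The caps are simply connected, so van Kampen's theorem gives the fundamental group directly. Beyond the description of the local model, we use only general position, van Kampen's theorem, and the fact that the mapping class group $SL_2(\mathbb Z)$ of the torus is generated by two elementary matrices.

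**Credits.** Killing loops by gluing in simply connected pieces follows Gompf's construction of symplectic 4-manifolds with prescribed group [G]. Reducing a bounding problem for torus bundles to the case of Dehn twists is a familiar device; see [FR, E]. The twists of $S^1\times D^2$ and $P\times S^1$ used below are among the gluing maps of [GM]. The polyhedron in Section 4 is the classical one, from which [GM] also starts.

## 2. Definitions

This section only recalls the definition and the local model, following [M] and [GM, §1].

Let $\Pi$ be the set of points of the 3-simplex whose largest barycentric coordinate is attained at least twice. It is a cone on the graph $\partial\Pi\cong K_4$. Identify $\mathbb{CP}^2$ with the plane $z_0+z_1+z_2+z_3=0$ in $\mathbb{CP}^3$. The *model fibration*
$$\pi\colon\mathbb{CP}^2\to\Pi$$
takes the absolute values of the coordinates and lowers the largest to the second largest. It is smoothed as in [M, §4.3].

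A *pants decomposition* of a closed 4-manifold $M$ is a map $M\to X$ onto a compact 2-complex which, over a neighbourhood of each point of $X$, is diffeomorphic to $\pi$ over an open subset of $\Pi$.

The same formula with three coordinates gives the usual map $q\colon P\to Y$ from the three-holed sphere to the tripod. Its central fibre is a $\theta$-graph and its other fibres are circles. It is symmetric: every permutation of the legs of $Y$ is covered by a diffeomorphism of $P$.

The model fibration has the following form. The preimage of $\partial\Pi$ is the union of the four lines $z_i=0$. Near the midpoint of an edge of $\partial \Pi$, and near a vertex of $\partial\Pi$, the map $\pi$ is respectively
$$
\begin{aligned}
D^2\times D^2&\to[0,1]^2, & (z,w)&\mapsto(|z|,|w|),\\
P\times D^2&\to Y\times[0,1], & (x,w)&\mapsto(q(x),|w|).
\end{aligned}
$$
Removing an open collar of $\partial\Pi$ leaves a smaller cone $V$. Its preimage $B=\pi^{-1}(V)$, the complement of an open regular neighbourhood of the four lines, is the *4-dimensional pair of pants*. The base of the cone $V$ contains four disjoint tripods. Over each of them lies a collared *facet* $P\times S^1\subset\partial B$, mapped to $Y$ by $q$. The circles $\{x\}\times S^1$ in a facet are meridians of the corresponding line.

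The two displayed formulas show that the following maps are locally modelled on $\pi$:

* any torus bundle over a surface without boundary;
* the product map $P\times S^1\times\mathbb R\to Y\times\mathbb R$, away from the ends of $Y$;
* the map $\mu\colon\mathbb{CP}^2\to\Delta$ onto a triangle, $[z_0:z_1:z_2]\mapsto[\,|z_0|:|z_1|:|z_2|\,]$, which is $(z,w)\mapsto(|z|,|w|)$ in each standard affine chart.

**Blocks.** A *block* is a compact connected 4-manifold $W$ with a map onto a compact 2-complex, such that:

* $\partial W$ is a torus bundle over a disjoint union of circles in the complex, and near these circles the map is the product of this bundle with $[0,1)$;
* elsewhere the map is locally modelled on $\pi$.

Thus a block with $\partial W=\varnothing$ is a pants decomposition.

Every gluing below is by a fibre-preserving diffeomorphism between hypersurfaces near which the maps are products with a half-interval. The glued map is then a product with an interval along the seam, so it has the same local models. Corners of $\partial W$ arise only where the map is a torus bundle over a surface, and we round them.

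## 3. Proof of the Cap Lemma

Write $T^2=S^1\times S^1\subset\mathbb C^2$, and let $a,b\in\pi_1(T^2)$ be the classes of the two factors. For $k\in\mathbb Z$, let $E_k\to S^1$ be the mapping torus of
$$\tau_k(u,v)=(u,u^kv).$$

**Lemma.** *There is a block $U_k$ with boundary $E_k$ such that, for a fibre $T^2\subset E_k$, the map $\pi_1(T^2)\to\pi_1(U_k)$ is onto and kills $b$.*

*Proof.* We construct two blocks and glue them to each other and to $T^2\times D^2$.

*The block $C$.* Start with $\mu\colon\mathbb{CP}^2\to\Delta$, and work in a chart where $\mu(z,w)=(|z|,|w|)$. Remove the preimage of the open disc of radius $1/2$ centred at $(1,3/2)$. The arc $\{1\}\times[0,1]$ joins a side of $\Delta$ to this hole, and its preimage is the solid torus $S^1\times D^2$. Cut along this solid torus and reglue by $(u,v)\mapsto(u,u^kv)$. This map preserves $|v|$, so the result is a block $C$, and $\partial C=E_k$. It has two properties.

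1. The map $\pi_1(\partial C)\to\pi_1(C)$ is onto. Indeed, a generic loop misses the surfaces lying over the sides of $\Delta$, and their complement is $\partial C\times[0,1)$.
2. Every loop in a torus fibre is null-homotopic in $C$. Indeed, the fibre can be moved into the 4-ball lying over a small neighbourhood of a corner of $\Delta$.

*The block $Q$.* View $P$ as the cylinder $S^1\times[0,1]$ with a small open disc removed. Call the ends of the cylinder $\gamma_0,\gamma_1$, and the third boundary circle $\gamma_2$. By modifying the projection of the cylinder near the disc, choose a smooth map $f\colon P\to S^1$ that is the projection near $\gamma_0\cup\gamma_1$ and equals $1$ near $\gamma_2$. The diffeomorphism
$$(x,v)\longmapsto(x,f(x)^kv)$$
of $P\times S^1$ preserves the map to $Y$. Its mapping torus is therefore a block $Q\to Y\times S^1$. The boundary components corresponding to $\gamma_0,\gamma_1,\gamma_2$ are
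$$E_k,\qquad E_k,\qquad T^2\times S^1.$$

*The block $U_k$.* Glue $C$ to the second boundary component of $Q$, and glue the trivial bundle $T^2\times D^2\to D^2$ to the third. The result $U_k$ has boundary $E_k$.

For each of the two attached pieces, the boundary surjects on $\pi_1$; for $C$ this is property 1. By van Kampen's theorem, $\pi_1(Q)\to\pi_1(U_k)$ is onto. Now $\pi_1(P\times S^1)$ is normal in $\pi_1(Q)$ with quotient $\mathbb Z$, and $T^2\times D^2$ kills a loop that maps to a generator of this quotient. Hence $\pi_1(P\times S^1)\to\pi_1(U_k)$ is onto.

With a base point in $\gamma_0\times S^1$, the group $\pi_1(P\times S^1)$ is generated by $a=[\gamma_0]$, by $b$, and by a loop freely homotopic to $\gamma_1$. The last two are freely homotopic into the fibre $\gamma_1\times S^1$ of $C$, so they die by property 2. ∎

*Proof of the Cap Lemma.* The bundle is determined by its monodromy $A\in SL_2(\mathbb Z)$. This group is generated by
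$$L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad R=\begin{pmatrix}1&1\\0&1\end{pmatrix},$$
so we can write
$$A=L^{k_1}R^{k_2}\cdots L^{k_{2m-1}}R^{k_{2m}}$$
with $m\ge1$, allowing zero exponents.

Take a disc with $2m$ holes, joined to a base point by arcs with disjoint interiors. Its fundamental group is free. So it carries a torus bundle $W_0$ whose monodromies around the holes are the $2m$ factors above, and whose outer monodromy is $A$.

The matrix of $\tau_k$ is $L^k$, and interchanging the two coordinates of $T^2$ turns it into $R^k$. We can therefore glue $U_{k_i}$ to the $i$-th inner boundary component, interchanging the coordinates when $i$ is even. This gives a block $W$ whose boundary is the given bundle.

The group $\pi_1(W_0)$ is generated by the groups of its inner boundary components, based along lifts of the arcs. Hence $\pi_1(W)$ is generated by the images of the groups $\pi_1(U_{k_i})$. By the Lemma, it is thus generated by the classes $a,b$ in the fibre over the base point. But $U_{k_1}$ kills $b$ and $U_{k_2}$ kills $a$. So $\pi_1(W)=1$. ∎

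## 4. Proof of the Theorem

Let $G$ be a finitely presented group.

**Step 1. A polyhedron with group $G$.** Killing $n$ meridians of a closed orientable surface $\Sigma$ of genus $n$ gives a free group of rank $n$. So, for suitable $n$, the group $G$ is obtained from $\pi_1(\Sigma)$ by killing finitely many closed curves.

We may add null-homotopic curves to this list without changing $G$. Cover $\Sigma$ by the interiors of finitely many embedded closed discs, add their boundaries, and take all curves in general position. By also adding boundaries of thin neighbourhoods of arcs, make the union $\Gamma$ of the curves connected. It is a 4-valent graph.

Each component $F$ of $\Sigma\setminus\Gamma$ is an open disc. Indeed, $F$ lies in the interior of one of the covering discs $D$. A simple closed curve in $F$ bounds a subdisc of $D$, and this subdisc misses $\Gamma$ because $\Gamma$ is connected and contains $\partial D$.

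Attach a disc to $\Sigma$ along each curve. The resulting polyhedron $K$ has $\pi_1(K)=G$, and $K\setminus\Gamma$ is a union of open discs. Three sheets meet along each edge of $\Gamma$. The link of each vertex is a 4-cycle with its two diagonals, that is, $K_4$.

A regular neighbourhood $N$ of $\Gamma$ in $K$ therefore consists of a copy of $V$ for each vertex and a band $Y\times[0,1]$ for each edge. The ends of the bands are attached to the tripods of the copies of $V$ by bijections of legs. The frontier $\partial N$ is a union of circles, and $K$ is obtained by attaching a disc to each. Thus
$$G\cong\pi_1(N)/\langle\!\langle\partial N\rangle\!\rangle, \tag{1}$$
where double brackets denote normal closure.

**Step 2. A block over $N$.** Over each copy of $V$ put a copy of $B$, with its complex orientation. Over each band put $P\times S^1\times[0,1]$. Attach its ends to the corresponding facets by maps
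$$(x,v)\longmapsto(\sigma(x),v^{\pm1}),$$
where $\sigma$ is any diffeomorphism of $P$ covering the required bijection of legs. For each band, choose the signs so that the orientations at its two ends extend across it.

This gives an oriented block $p\colon M_0\to N$. Its boundary consists of one orientable torus bundle over each circle of $\partial N$.

**Step 3. Capping.** By the Cap Lemma, we can glue a separate simply connected block to each component of $\partial M_0$. We obtain a closed connected 4-manifold $M$ with a pants decomposition. Each cap is orientable and is attached along a connected boundary, so $M$ is orientable. By van Kampen's theorem,
$$\pi_1(M)\cong\pi_1(M_0)/H,$$
where $H$ is normally generated by the loops in $\partial M_0$.

The manifold $M_0$ consists of copies of $B$ joined along connected facets in the pattern of $\Gamma$, and $N\simeq\Gamma$. So, again by van Kampen's theorem, $p_*\colon\pi_1(M_0)\to\pi_1(N)$ is onto, and its kernel is normally generated by the groups of the copies of $B$.

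Since $\mathbb{CP}^2$ is simply connected, $\pi_1(B)$ is normally generated by meridians of the four lines. As meridians we may take circles $\{x\}\times S^1$ in the facets with $x\in\partial P$, and these lie in $\partial M_0$. Hence $\ker p_*\subset H$.

Finally, $\partial M_0\to\partial N$ is a bundle with connected fibres, so $p_*(H)=\langle\!\langle\partial N\rangle\!\rangle$. By (1),
$$\pi_1(M)\cong\pi_1(M_0)/H\cong\pi_1(N)/\langle\!\langle\partial N\rangle\!\rangle\cong G.\qquad ∎$$
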